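\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\entry}[1]{\medskip\noindent\underline{#1}\par\nobreak\smallskip\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{From descending chains to antichains:\\ Mal'cev clones are well-quasi-ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is no infinite antichain of Mal'cev clones on a finite set. Since there is no infinite descending chain either, these clones are well-quasi-ordered (wqo) by inclusion. More generally, the clonoids from a finite set to a finite algebra with an edge term are wqo, and the edge term cannot be dispensed with. The proof replaces the non-principal ideals of an order on words by finite objects. It follows that a finitely generated variety with an edge term has no infinite antichain of subvarieties, and that a finitely generated generic representation over a finite field has no infinite antichain of subfunctors.
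\end{abstract}

\section{Introduction and presentation of the results}

\subsection{How to read this paper}

The vocabulary comes partly from universal algebra and partly from the theory of ordered sets. It is gathered in Section~\ref{index}, along with the classical facts we quote, and can be looked up there as needed.

Section~\ref{forks} recalls how clonoids are compared by means of words. The new argument is in Section~\ref{ideals}, which ends with the proof of Theorem~\ref{main}. Section~\ref{sequences} deals with increasing sequences of clonoids and Section~\ref{applications} with varieties and functors. In Section~\ref{antichains} we construct infinite antichains showing that our hypotheses are needed.

\subsection{Background}

The clones on a two-element set were listed by Post \cite{post}. On a set with three elements there are already continuum many, and they contain infinite antichains \cite{JM}. Most classical algebras, however, have a \emph{Mal'cev operation} in their clone, that is, an operation $m$ with
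\[ m(x,y,y)=m(y,y,x)=x. \]
Groups, rings, modules, quasigroups and all their expansions are examples. A clone containing such an operation is a \emph{Mal'cev clone}.

There are infinitely many Mal'cev clones on a finite set with at least four elements \cite{idziak}, and they form infinite ascending chains. Aichinger \cite{aich}, for the clones containing all constants, and then Aichinger, Mayr and McKenzie \cite{AMM} proved that they form no infinite descending chain. Hence there are only countably many. The second paper also covers the clones with an edge operation of a given arity, and Aichinger and Mayr \cite{AM} extended the result to clonoids. This work leaves the following question, for which see \cite{AMM,AA}.

\begin{problem}\label{problem}
Is there an infinite antichain of Mal'cev clones on some finite set?
\end{problem}

In particular cases the clones or clonoids concerned have been listed explicitly, see for instance \cite{bulatov,CL}. To the best of our knowledge the general question has remained open.

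The proof in \cite{AMM} associates with a clone finitely many initial segments of a wqo set of words, much as one associates a monomial ideal with a polynomial ideal. These initial segments form no infinite antichain \cite{AA}. This does not settle Problem~\ref{problem}, because an inclusion between the sets of words does not give an inclusion between the clones. The analogy even points the wrong way. Monomial ideals form no infinite antichain \cite{maclagan}, but the maximal ideals of $\mathbb F_2[x]$ do.

We answer Problem~\ref{problem} in the negative, using an idea of Pouzet and Sauer \cite{PS}. They proved that a wqo is better-quasi-ordered (bqo) as soon as its strictly increasing sequences are bqo under domination. Their method is to thin out a map, by a partition theorem, until its values run through increasing sequences, and then to treat the ideal generated by each sequence as a single point. The non-principal ideals act as a derivative, and a finiteness property of the derivative improves that of the original poset. We do the same with the ideals of words attached to a clone. The partition theorem is now that of Graham and Rothschild, and it turns each ideal into a pair of functions on a larger finite set.

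\subsection{The results}

Let $A$ be a finite non-empty set and $\B$ a finite algebra with universe $B$. A \emph{clonoid} from $A$ to $\B$ is a set $D$ of functions $A^n\to B$, $n\geq 1$, which is closed under permuting, identifying and adding variables, and under applying the operations of $\B$ pointwise. We write $D^{[n]}$ for its $n$-ary part and $\Cl(A,\B)$ for the set of these clonoids, ordered by inclusion. We prove in Section~\ref{proofmain}:

\begin{theorem}\label{main}
If $\B$ has an edge term, in particular if it has a Mal'cev term, then $\Cl(A,\B)$ is wqo.
\end{theorem}

A clone on $A$ containing an operation $t$ is a clonoid from $A$ to the algebra $(A;t)$. There are finitely many operations of each arity on $A$, and a finite union of wqo sets is wqo. This gives the solution of Problem~\ref{problem}.

\begin{corollary}\label{clones}
For each $k\geq 2$, the clones on $A$ which contain a $k$-edge operation are wqo by inclusion. In particular, every antichain of Mal'cev clones on a finite set is finite.
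\end{corollary}

Thus a property of Mal'cev clones on $A$ which passes to larger clones always amounts to containing one of finitely many given clones.

A clonoid need not be finitely generated, and this is the source of the difficulty. The main step is that a finite part of a suitable derivative does determine it.

\begin{theorem}\label{derivative}
There are a finite set $\widehat A$, depending only on $A$, and an order-preserving map $D\mapsto\widehat D$ from $\Cl(A,\B)$ to $\Cl(\widehat A,\B)$ with the following property. If $\B$ has an edge term, then for every $D\in\Cl(A,\B)$ there is an integer $n$ such that, for all $C\in\Cl(A,\B)$,
\[ \widehat D^{[n]}\subseteq \widehat C\ \Longrightarrow\ D\subseteq C. \]
\end{theorem}

The derivative is again a clonoid, so the construction can be repeated. With the theorem of Pouzet and Sauer this yields, see Section~\ref{sequences}:

\begin{theorem}\label{omegan}
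If $\B$ has an edge term then $\Cl(A,\B)$ is $\omega^n$-bqo for every integer $n\geq 1$.
\end{theorem}

The set $A$ grows at each step, and our argument does not pass through limit stages. We have not been able to decide the following.

\begin{problem}
Is $\Cl(A,\B)$ bqo whenever $\B$ has an edge term?
\end{problem}

Two more consequences of Theorem~\ref{main} are derived in Section~\ref{applications}. In both, the ascending chain condition was known. For the first it is due to Aichinger and Mayr \cite{AM}. For the second it is the Lannes--Schwartz conjecture, proved by Putman and Sam \cite{PuS} and by Sam and Snowden \cite{SS}.

\begin{corollary}\label{varieties}
The variety generated by a finite algebra with an edge term has no infinite antichain of subvarieties.
\end{corollary}

\begin{corollary}\label{functors}
Let $R$ be a finite ring and $\mathbb F$ a finite field. A finitely generated functor from the free $R$-modules of finite rank to the $\mathbb F$-vector spaces has no infinite antichain of subfunctors.
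\end{corollary}

The hypothesis of Theorem~\ref{main} is the right one. Together with Proposition~\ref{noedge}, that theorem gives:

\begin{theorem}
For a finite algebra $\B$ the following properties are equivalent:
\begin{enumerate}[(i)]
\item $\B$ has an edge term.
\item $\Cl(A,\B)$ is wqo for every finite non-empty set $A$.
\item $\Cl(A,\B)$ has no infinite antichain for any finite non-empty set $A$.
\end{enumerate}
\end{theorem}

Nor can $k$ be allowed to vary in Corollary~\ref{clones}, see Proposition~\ref{varyk}.

\section{Words and forks}\label{forks}

The results of this section are those of \cite{AMM,AM}. We prove them in the form in which they will be used.

\subsection{Basics}

We view a word of length $n$ as a map defined on $[n]=\{1,\dots,n\}$. A surjection $\sigma:[m]\to[n]$ is \emph{rigid} if
\[ \min\sigma^{-1}(1)<\min\sigma^{-1}(2)<\dots<\min\sigma^{-1}(n). \]
A composite of rigid surjections is rigid. For a word $a$, let $\iota(a)$ be the word obtained by keeping only the first occurrence of each letter. Fix a linear order on $A$, and order each $A^n$ lexicographically.

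\begin{fact}\label{rigid}
Let $\sigma:[m]\to[n]$ be a rigid surjection and $a$ a word of length $n$ over any alphabet.
\begin{enumerate}[(a)]
\item $\iota(a\circ\sigma)=\iota(a)$.
\item If $z,a\in A^n$ and $z<_{lex}a$, then $z\circ\sigma<_{lex}a\circ\sigma$.
\item $a=\iota(a)\circ\tau$ for some rigid surjection $\tau$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $m_i:=\min\sigma^{-1}(i)$. Then $\sigma(j)<i$ for all $j<m_i$. Hence a letter which first occurs in $a$ at place $i$ first occurs in $a\circ\sigma$ at place $m_i$. Likewise, if $z$ and $a$ first differ at $i$, then $z\circ\sigma$ and $a\circ\sigma$ first differ at $m_i$. This gives (a) and (b). For (c), let $\tau(j)$ be the place of the letter $a(j)$ in $\iota(a)$.
\end{proof}

For non-empty words $a,b$ over $A$, put $a\preceq b$ if $b=a\circ\sigma$ for some rigid surjection $\sigma$. A word $a$ with $\iota(a)=c_1\cdots c_q$ can be written in exactly one way as
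\begin{equation}\label{decomp}
a=c_1u_1c_2u_2\cdots c_qu_q,\qquad u_i\in\{c_1,\dots,c_i\}^*.
\end{equation}

\begin{lemma}\label{words}
Let $a=c_1u_1\cdots c_qu_q$ and $b=c_1u'_1\cdots c_qu'_q$ be written as in \eqref{decomp}. If $u_i$ is a subword of $u'_i$ for each $i$, then $a\preceq b$. Consequently $\preceq$ is a wqo.
\end{lemma}

\begin{proof}
The hypothesis gives a copy of $a$ in $b$ which contains the first occurrence of every letter. Let $\sigma$ send each place of this copy to the corresponding place of $a$. Let it send any other place of $b$ to the first place of $a$ bearing the same letter. The least preimage of each place of $a$ lies in the copy, so $\sigma$ is rigid, and $b=a\circ\sigma$. Since $\iota(a)$ takes finitely many values, the last assertion follows from Higman's theorem (Fact~\ref{higman}).
\end{proof}

\subsection{On the comparison of clonoids}

For $f:A^m\to B$ and any map $\sigma:[m]\to[n]$, the \emph{minor} $f^\sigma:A^n\to B$ is defined by $f^\sigma(x):=f(x\circ\sigma)$. Clonoids are closed under taking minors.

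\begin{definition}
Let $D$ be a clonoid, $a\in A^n$ and $\beta\in B^2$. A \emph{$\beta$-fork of $D$ at $a$} is a pair $(f,g)$ of members of $D^{[n]}$ such that $f(z)=g(z)$ for all $z<_{lex}a$ and $(f(a),g(a))=\beta$. We denote by $W_\beta(D)$ the set of words at which $D$ has a $\beta$-fork.
\end{definition}

From Fact~\ref{rigid}(b) we get at once:

\begin{fact}\label{forkminor}
If $\sigma$ is a rigid surjection and $(f,g)$ is a $\beta$-fork of $D$ at $a\circ\sigma$, then $(f^\sigma,g^\sigma)$ is a $\beta$-fork of $D$ at $a$. Hence $W_\beta(D)$ is an initial segment for $\preceq$.
\end{fact}

The edge term enters through the following theorem of Berman, Idziak, Markovi\'c, McKenzie, Valeriote and Willard \cite[Section 3]{BIMMVW}, see also \cite{AMM}.

\begin{theorem}\label{representation}
Let $\B$ be a finite algebra with a $k$-edge term, $I$ a finite chain and $U\subseteq V$ two subuniverses of $\B^I$. Suppose that:
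\begin{enumerate}[(a)]
\item $U$ and $V$ have the same projection on every subset of $I$ with fewer than $k$ elements;
\item whenever $i\in I$ and $f,g\in V$ agree below $i$, there are $f',g'\in U$ which agree below $i$ and satisfy $f'(i)=f(i)$, $g'(i)=g(i)$.
\end{enumerate}
Then $U=V$.
\end{theorem}

For a Mal'cev term $m$ the proof, due to Bulatov and Dalmau \cite{BD}, is short. Let $g\in V$, and suppose that $f\in U$ agrees with $g$ below $i$. Take $f',g'$ as in (b). Then $m(f,f',g')$ belongs to $U$ and agrees with $g$ up to and including $i$. Induction on $i$ gives $g\in U$.

For the rest of this section $\B$ has a $k$-edge term, and $N:=|A|^{k-1}$.

\begin{lemma}\label{comparison}
Let $C\subseteq D$ be clonoids. If $C^{[N]}=D^{[N]}$ and $W_\beta(C)=W_\beta(D)$ for all $\beta\in B^2$, then $C=D$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{representation} to $C^{[n]}\subseteq D^{[n]}$, with $I=(A^n,<_{lex})$. Condition (b) holds by hypothesis. For (a), let $z_1,\dots,z_{k-1}\in A^n$ and $f\in D^{[n]}$. For $j\in[n]$, let $\rho(j)$ be the least $j'$ such that $z_i(j')=z_i(j)$ for all $i$. Then $z_i\circ\rho=z_i$, so $f^\rho$ agrees with $f$ at every $z_i$. The map $\rho$ takes at most $N$ values. Thus $f^\rho$ is a minor of an $N$-ary minor of $f$, and so it belongs to $C$.
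\end{proof}

\begin{lemma}\label{related}
The poset $\Cl(A,\B)$ is well-founded. For every $E\in\Cl(A,\B)$ there is an integer $m$ such that every clonoid $D$ with $D^{[m]}\subseteq E$ is included in $E$.
\end{lemma}

\begin{proof}
Let $D_0\supseteq D_1\supseteq\cdots$ be clonoids. The finite sets $D_i^{[N]}$ are eventually constant. So are the sets $W_\beta(D_i)$, which are initial segments of a wqo. By Lemma~\ref{comparison} the sequence $(D_i)$ is eventually constant.

Now let $E_m$ be the set of functions all of whose $m$-ary minors lie in $E$. It is a clonoid containing $E$. Adding a dummy variable to an $m$-ary minor shows that $E_{m+1}\subseteq E_m$. Every function is a minor of itself, so $\bigcap_mE_m=E$. By the first part, $E=E_m$ for some $m$. Finally, $D^{[m]}\subseteq E$ implies $D\subseteq E_m$.
\end{proof}

\section{Ideals of words and the derivative of a clonoid}\label{ideals}

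Throughout this section $s:=|A|$ and $Y:=A^s$. We denote by $\Lambda$ the finite set of non-empty words over the alphabet $Y$ in which no letter is repeated. Thus $\iota$ maps $Y^\ell$ into $\Lambda$ for every $\ell\geq 1$.

\subsection{Patterns}

A \emph{pattern} is a sequence $p=(w_0,v_1,w_1,\dots,v_r,w_r)$ of words over $A$, with $r\geq0$, in which $w_0$ is non-empty and each $v_i$ has length $s$. For $\ell\geq 1$ we put
\[ p(\ell):=w_0\,v_1^\ell\,w_1\cdots v_r^\ell\,w_r . \]

Suppose that $\sigma_1,\dots,\sigma_r$ are rigid surjections from $[L]$ onto $[\ell]$. They \emph{induce} a map $\sigma$ from the places of $p(L)$ to those of $p(\ell)$. This map sends $w_i$ onto $w_i$, and the $j$-th copy of $v_i$ onto the $\sigma_i(j)$-th copy of $v_i$, letter by letter. It is a rigid surjection, and
\begin{equation}\label{induced}
p(\ell)\circ\sigma=p(L).
\end{equation}
So the sequence $(p(\ell))_{\ell\geq1}$ is strictly increasing if $r\geq 1$, and it then generates a non-principal ideal. If $r=0$ it is constant.

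\begin{lemma}\label{patterns}
For every initial segment $W$ for $\preceq$ there is a finite set $\Pi$ of patterns such that $W$ is the initial segment generated by the words $p(\ell)$, with $p\in\Pi$ and $\ell\geq 1$.
\end{lemma}

\begin{proof}
Fix one of the finitely many possible values $c_1\cdots c_q$ of $\iota$, and let $\Gamma_i:=\{c_1,\dots,c_i\}$. Consider the tuples $(u_1,\dots,u_q)$ in $\Gamma_1^*\times\dots\times\Gamma_q^*$ such that $c_1u_1\cdots c_qu_q\in W$. By Lemma~\ref{words} they form an initial segment of the product of the subword orders. By Facts~\ref{union} and~\ref{higman}, this initial segment is a finite union of products $I_1\times\dots\times I_q$ of ideals. Moreover each $I_i$ is a concatenation of factors $\{\varepsilon,c\}$ and $\Delta^*$, with $c\in\Gamma_i$ and $\emptyset\neq\Delta\subseteq\Gamma_i$.

Take one of these products. In $I_i$, replace each factor $\{\varepsilon,c\}$ by $c$. Replace each factor $\Delta^*$ by $v^\ell$, where $v$ is a fixed word of length $s$ whose set of letters is $\Delta$. We obtain words $u_i(\ell)\in I_i$, and every member of $I_i$ is a subword of $u_i(\ell)$ for all large $\ell$. There is a pattern $p$ with
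\[ p(\ell)=c_1u_1(\ell)\cdots c_qu_q(\ell)\quad\text{for all }\ell, \]
and these words lie in $W$. By Lemma~\ref{words}, the patterns obtained in this way form a suitable set $\Pi$.
\end{proof}

\subsection{Canonical forms}

We use the theorem of Graham and Rothschild on partitions, stated for rigid surjections.

\begin{theorem}[\cite{GR}]\label{GR}
Let $1\leq j\leq\ell$ and let $Z$ be a finite set. There is $L\geq\ell$ with the following property. For every map $\chi$ from the set of rigid surjections $[L]\to[j]$ into $Z$, there is a rigid surjection $\sigma:[L]\to[\ell]$ such that $\chi(\tau\circ\sigma)$ is the same for all rigid surjections $\tau:[\ell]\to[j]$.
\end{theorem}

It allows us to make a function depend only on the order of first occurrences. Functions of that kind have been studied by Lehtonen \cite{lehtonen}. Reducing a function to a canonical form by a Ramsey argument is a familiar device, see \cite{BP}.

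\begin{lemma}\label{canonical}
Let $Z$ be a finite non-empty set and $r,\ell\geq1$. For all sufficiently large $L$ and every $h:(Y^L)^r\to Z$, there are rigid surjections $\sigma_1,\dots,\sigma_r:[L]\to[\ell]$ and a map $H:\Lambda^r\to Z$ such that
\[ h(y_1\circ\sigma_1,\dots,y_r\circ\sigma_r)=H(\iota(y_1),\dots,\iota(y_r)) \]
for all $y_1,\dots,y_r\in Y^\ell$.
\end{lemma}

\begin{proof}
If one value of $L$ works then every larger one does, as we see by first composing with arbitrary rigid surjections. We argue by induction on $r$.

\textbf{Case 1.} $r=1$. Let $J:=\min(\ell,|Y|)$, and let $\Lambda_j$ be the set of words of length $j$ in $\Lambda$. Put $L_0:=\ell$. For $1\leq j\leq J$, let $L_j$ be given by Theorem~\ref{GR} for the integers $j\leq L_{j-1}$ and the set $Z^{\Lambda_j}$. We show that $L:=L_J$ works.

Set $h_J:=h$. Given $h_j:Y^{L_j}\to Z$, colour each rigid surjection $\tau:[L_j]\to[j]$ by the map $\lambda\mapsto h_j(\lambda\circ\tau)$ from $\Lambda_j$ to $Z$. Theorem~\ref{GR} gives a rigid surjection $\rho_j:[L_j]\to[L_{j-1}]$. Put $h_{j-1}(y):=h_j(y\circ\rho_j)$. By Fact~\ref{rigid}(c), on the words $y$ with exactly $j$ distinct letters the value $h_{j-1}(y)$ depends only on $\iota(y)$. By Fact~\ref{rigid}(a) this property is inherited by $h_{j-2},\dots,h_0$. A word in $Y^\ell$ has at most $J$ distinct letters, so $h_0$ factors through $\iota$. Take $\sigma_1:=\rho_1\circ\dots\circ\rho_J$.

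\textbf{Case 2.} $r>1$. Let $L'$ work for $r-1$, $\ell$ and the set $Z^\Lambda$. Let $L\geq L'$ work in Case 1 for $\ell$ and the set of all maps $(Y^{L'})^{r-1}\to Z$. Fix a rigid surjection $\rho:[L]\to[L']$. Case 1, applied to the last argument of $h$, gives $\sigma_r$ and a map $h':(Y^{L'})^{r-1}\to Z^\Lambda$ such that
\[ h(y_1\circ\rho,\dots,y_{r-1}\circ\rho,\,y_r\circ\sigma_r)=h'(y_1,\dots,y_{r-1})(\iota(y_r)). \]
The induction hypothesis, applied to $h'$, gives $\sigma'_1,\dots,\sigma'_{r-1}$. Take $\sigma_i:=\sigma'_i\circ\rho$ for $i<r$.
\end{proof}

\subsection{Schemes}

\begin{definition}
A \emph{scheme} is a map $F:A^d\times\Lambda^r\to B$, with $d\geq1$ and $r\geq0$. For $\ell\geq1$, its \emph{$\ell$-th instance} is the function $F_\ell:A^d\times(Y^\ell)^r\to B$ given by
\[ F_\ell(x,y_1,\dots,y_r):=F(x,\iota(y_1),\dots,\iota(y_r)). \]
Since $Y=A^s$, this is a function of $d+rs\ell$ variables ranging over $A$. We say that $F$ \emph{belongs to} a clonoid $D$ if $F_\ell\in D$ for all $\ell$.
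\end{definition}

The order in which the variables of $F_\ell$ are listed does not affect the last notion. The point of the definition is that the finite set $\Lambda$ depends neither on $\ell$ nor on the clonoid. The next lemma says that the forks along a whole ideal of words can be drawn from two schemes.

\begin{lemma}\label{key}
Let $D$ be a clonoid, $\beta\in B^2$, and $p$ a pattern such that $p(\ell)\in W_\beta(D)$ for all $\ell$. There are two schemes $F,G$ belonging to $D$ such that, with a suitable listing of the variables, $(F_\ell,G_\ell)$ is a $\beta$-fork at $p(\ell)$ for every $\ell$.
\end{lemma}

\begin{proof}
Let $p=(w_0,v_1,\dots,v_r,w_r)$, and let $d$ be the length of $w_0\cdots w_r$. If $r=0$, a $\beta$-fork at $w_0$ is already a pair of schemes as required. Suppose that $r\geq1$.

We write a word of the same length as $p(\ell)$ in the form $(x,y_1,\dots,y_r)$. Here $x\in A^d$ lists the letters at the places of $w_0,\dots,w_r$, and $y_i\in Y^\ell$ is the factor at the place of $v_i^\ell$. This fixes the listing of the variables. If $\sigma$ is induced by $\sigma_1,\dots,\sigma_r$, then
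\begin{equation}\label{action}
(x,y_1,\dots,y_r)\circ\sigma=(x,y_1\circ\sigma_1,\dots,y_r\circ\sigma_r).
\end{equation}

\textbf{Claim 1.} For each $\ell$ there are schemes $F,G:A^d\times\Lambda^r\to B$ such that $(F_\ell,G_\ell)$ is a $\beta$-fork of $D$ at $p(\ell)$.

Let $Z$ be the set of maps from $A^d$ to $B^2$, and let $L$ be given by Lemma~\ref{canonical}. Take a $\beta$-fork $(f,g)$ of $D$ at $p(L)$, and view it as a map $h:(Y^L)^r\to Z$. Lemma~\ref{canonical} gives $\sigma_1,\dots,\sigma_r$ and $H:\Lambda^r\to Z$. We may view $H$ as a pair of schemes $(F,G)$. If $\sigma$ is the induced map, then $f^\sigma=F_\ell$ and $g^\sigma=G_\ell$ by \eqref{action}. The claim follows from \eqref{induced} and Fact~\ref{forkminor}.

\textbf{Claim 2.} If $(F_L,G_L)$ is a $\beta$-fork of $D$ at $p(L)$ and $\ell\leq L$, then $(F_\ell,G_\ell)$ is a $\beta$-fork of $D$ at $p(\ell)$.

Let $\sigma$ be induced by any rigid surjections $[L]\to[\ell]$. By \eqref{action} and Fact~\ref{rigid}(a), we have $(F_L)^\sigma=F_\ell$ and $(G_L)^\sigma=G_\ell$. Apply Fact~\ref{forkminor} again.

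There are only finitely many maps from $A^d\times\Lambda^r$ to $B$. Hence a single pair $(F,G)$ satisfies Claim 1 for infinitely many $\ell$. By Claim 2 it does so for all $\ell$.
\end{proof}

\begin{proposition}\label{basis}
Suppose that $\B$ has an edge term. For every clonoid $D$ there is a finite set $\Phi$ of schemes belonging to $D$ such that every clonoid to which they all belong includes $D$.
\end{proposition}

\begin{proof}
For each $\beta\in B^2$, Lemma~\ref{patterns} gives a finite set $\Pi_\beta$ of patterns for the initial segment $W_\beta(D)$. For each $p\in\Pi_\beta$, put into $\Phi$ the two schemes given by Lemma~\ref{key}. Put into $\Phi$ also the members of $D^{[N]}$, viewed as schemes with $r=0$, where $N$ is as in Lemma~\ref{comparison}.

Suppose that all members of $\Phi$ belong to a clonoid $C$. Then they belong to $C\cap D$, so $(C\cap D)^{[N]}=D^{[N]}$. The initial segment $W_\beta(C\cap D)$ contains $p(\ell)$ for all $p\in\Pi_\beta$ and all $\ell$. It is therefore equal to $W_\beta(D)$. By Lemma~\ref{comparison}, $C\cap D=D$.
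\end{proof}

\subsection{An application to antichains}\label{proofmain}

Put $\widehat A:=A\times\Lambda$. A function $\widehat A^n\to B$ is the same thing as a scheme with $d=r=n$. For a clonoid $D$, let
\[ \widehat D:=\{F:\widehat A^n\to B \ :\ n\geq1\text{ and } F\text{ belongs to }D\}. \]

\begin{proof}[Proof of Theorem~\ref{derivative}]
Let $F:\widehat A^m\to B$ and $\sigma:[m]\to[n]$. Group the variables of $F_\ell$ into the $m$ blocks $(x_i,y_i)\in A\times Y^\ell$. Then $(F^\sigma)_\ell$ is the minor of $F_\ell$ obtained by applying $\sigma$ to these blocks. Also, passing to the $\ell$-th instance commutes with the pointwise operations of $\B$. Hence $\widehat D\in\Cl(\widehat A,\B)$. The map $D\mapsto\widehat D$ is clearly order-preserving.

Suppose that $\B$ has an edge term, and let $\Phi$ be given by Proposition~\ref{basis}. Choose $n\geq1$ at least as large as all the integers $d$ and $r$ which occur in $\Phi$. By adding dummy arguments, turn each $F\in\Phi$ into a function $F':\widehat A^n\to B$. The functions $F_\ell$ and $F'_\ell$ differ only by dummy variables, so each is a minor of the other. Thus $F$ and $F'$ belong to the same clonoids, and in particular $F'\in\widehat D^{[n]}$. If $\widehat D^{[n]}\subseteq\widehat C$, then every member of $\Phi$ belongs to $C$, and so $D\subseteq C$.
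\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(D_i)_{i\in\N}$ be a sequence in $\Cl(A,\B)$. We look for $i<j$ with $D_i\subseteq D_j$.

For each $n$ there are finitely many sets of functions $\widehat A^n\to B$. By a diagonal extraction we may therefore suppose that, for every $n$, the sequence $(\widehat D_i^{[n]})_{i\in\N}$ is eventually constant. Let $E^{[n]}$ be its final value, and let $E:=\bigcup_nE^{[n]}$. Each closure condition in the definition of a clonoid involves at most two arities. Hence $E\in\Cl(\widehat A,\B)$.

Apply Lemma~\ref{related} to $E$, with $\widehat A$ in place of $A$, and let $m$ be the integer obtained. Choose $i$ such that $\widehat D_i^{[m]}=E^{[m]}$. Then $\widehat D_i\subseteq E$. Let $n$ be the integer given by Theorem~\ref{derivative} for $D_i$, and choose $j>i$ such that $\widehat D_j^{[n]}=E^{[n]}$. Then
\[ \widehat D_i^{[n]}\subseteq E^{[n]}\subseteq\widehat D_j, \]
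and so $D_i\subseteq D_j$.
\end{proof}

\section{Strictly increasing sequences of clonoids}\label{sequences}

The strictly increasing sequences of clonoids, compared by domination, behave like single clonoids on $\widehat A$.

\begin{lemma}\label{reflect}
Suppose that $\B$ has an edge term. For a strictly increasing sequence $\mathcal D=(D_i)_{i\in\N}$ in $\Cl(A,\B)$, put $\theta(\mathcal D):=\bigcup_i\widehat D_i$. Then $\theta(\mathcal D)\in\Cl(\widehat A,\B)$, and
\[ \theta(\mathcal D)\subseteq\theta(\mathcal E)\iff\mathcal D\leq_{dom}\mathcal E. \]
\end{lemma}

\begin{proof}
The union of a chain of clonoids is a clonoid, and the implication from right to left is clear. Let $\mathcal E=(E_j)_{j\in\N}$ and suppose that $\theta(\mathcal D)\subseteq\theta(\mathcal E)$. Given $i$, let $n$ be given by Theorem~\ref{derivative} for $D_i$. The finite set $\widehat D_i^{[n]}$ is included in some $\widehat E_j$. Hence $D_i\subseteq E_j$.
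\end{proof}

\begin{proof}[Proof of Theorem~\ref{omegan}]
We use induction on $n$, for all finite sets $A$ at once. The case $n=1$ is Theorem~\ref{main}. If $\Cl(\widehat A,\B)$ is $\omega^n$-bqo then so is $S_\omega(\Cl(A,\B))$, by Lemma~\ref{reflect}. Since $\Cl(A,\B)$ is wqo, Theorem~\ref{PS} shows that it is $\omega^{n+1}$-bqo.
\end{proof}

\section{Varieties and functors}\label{applications}

The first proof uses the encoding of equational theories introduced in \cite{AM}.

\begin{proof}[Proof of Corollary~\ref{varieties}]
Let $\B$ be the generating algebra and $\mathcal W$ a subvariety. Let $T(\mathcal W)$ be the set of functions
\[ x\mapsto(u^{\B}(x),v^{\B}(x)),\qquad x\in B^n, \]
where $n\geq1$ and $u\approx v$ is an identity of $\mathcal W$ in $n$ variables. It is a clonoid from $B$ to $\B\times\B$, and this algebra has an edge term.

Suppose that $T(\mathcal W)\subseteq T(\mathcal W')$, and let $u\approx v$ hold in $\mathcal W$. There is an identity $u'\approx v'$ of $\mathcal W'$ such that $u\approx u'$ and $v\approx v'$ hold in $\B$, hence in $\mathcal W'$. So $u\approx v$ holds in $\mathcal W'$, and thus $\mathcal W'\subseteq\mathcal W$. Now apply Theorem~\ref{main}.
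\end{proof}

\begin{proof}[Proof of Corollary~\ref{functors}]
Let $P_d$ be the functor $V\mapsto\mathbb F[V^d]$. It is a quotient of $P_{d'}$ when $d\leq d'$. So a finitely generated functor is a quotient of some finite direct sum $P_d^{\oplus r}$, and it suffices to treat this sum.

Put $A:=R^d$. The dual of the finite-dimensional space $P_d^{\oplus r}(R^n)$ is the space of functions $A^n\to\mathbb F^r$. For a subfunctor $M$, let $M^\perp$ consist of the annihilators of the subspaces $M(R^n)$, $n\geq1$. The maps $v\mapsto v\circ\sigma$ are $R$-linear, so $M^\perp$ is closed under minors. It is therefore a clonoid from $A$ to the additive group of $\mathbb F^r$.

If $M^\perp\subseteq M'^\perp$, then $M'(R^n)\subseteq M(R^n)$ for all $n\geq1$. The same holds for $n=0$, because the zero module is a retract of $R$. Now apply Theorem~\ref{main}.
\end{proof}

\section{Some infinite antichains}\label{antichains}

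\subsection{Algebras without an edge term}

Sparks \cite{sparks} proved that there are continuum many clonoids when $\B$ has no edge term and $|A|\geq2$. We need an antichain, and we obtain one by the same kind of construction.

\begin{proposition}\label{noedge}
If $\B$ has no edge term and $A:=B\times B\times\{0,1\}$, then $\Cl(A,\B)$ contains an infinite antichain.
\end{proposition}

\begin{proof}
For $n\geq2$, define $f_n:A^n\to B$ by
\[
f_n\bigl((b_1,c_1,e_1),\dots,(b_n,c_n,e_n)\bigr):=
\begin{cases}
b_1&\text{if exactly one $e_i$ equals $1$,}\\
c_1&\text{otherwise.}
\end{cases}
\]
We claim that the clonoids generated by the single functions $f_n$ are pairwise incomparable. If not, there are $m\neq n$, a term $t$ and maps $\sigma_1,\dots,\sigma_q:[m]\to[n]$ such that
\[ f_n=t(f_m^{\sigma_1},\dots,f_m^{\sigma_q}). \]
For $b,c\in B$ and $i\in[n]$, evaluate both sides at the word whose $i$-th letter is $(b,c,1)$ and whose other letters are $(b,c,0)$. The left side equals $b$. The $j$-th argument of $t$ equals $b$ if $|\sigma_j^{-1}(i)|=1$, and equals $c$ otherwise. Since $m\neq n$, for each $j$ the second case occurs for at least one $i$. Thus $t$ is a cube term, contrary to Fact~\ref{cube}.
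\end{proof}

\subsection{Edge operations of unbounded arity}

\begin{proposition}\label{varyk}
On a set with eight elements there is an infinite antichain of clones, each of which contains an edge operation.
\end{proposition}

\begin{proof}
We combine two well-known chains, see \cite{bulatov,post}. For $n\geq2$, let $C_n$ be the set of operations $u+2v$ on $\Z_4$, where $u$ is an affine function and $v$ is a polynomial of degree at most $n$. It is a clone, because $2v$ depends only on the parities of its arguments. The sequence $(C_n)$ is strictly increasing. Indeed, the mixed difference in $n+1$ distinct variables vanishes on $C_n$ but not on $2x_1\cdots x_{n+1}$.

Let $D_n$ be the clone of operations on $\{0,1\}$ which preserve the relation $\{0,1\}^n\setminus\{(0,\dots,0)\}$. The sequence $(D_n)$ is decreasing. Let $\nu_n$ be the $(n+1)$-ary operation which takes the value $1$ exactly when at least two of its arguments do. Then $\nu_n\in D_n\setminus D_{n+1}$.

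Let $C_n\times D_n$ be the clone on $\Z_4\times\{0,1\}$ of the operations which act as a member of $C_n$ on the first coordinate and as a member of $D_n$ on the second. These clones are pairwise incomparable. The operation of arity $n+2$ with components $x_2-x_1+x_3$ and $\nu_n(x_2,\dots,x_{n+2})$ is an $(n+1)$-edge operation in $C_n\times D_n$.
\end{proof}

\section{Index, notation, basic definitions and facts}\label{index}

\entry{Well-founded, wqo, initial segment, ideal:}
A quasi-ordered set is \emph{well-founded} if it has no infinite strictly descending sequence. It is \emph{wqo} if every infinite sequence $(x_i)$ in it has $i<j$ with $x_i\leq x_j$. This is the same as being well-founded and having no infinite antichain. An \emph{initial segment} is a subset closed downward. The initial segments of a wqo are well-founded under inclusion. An \emph{ideal} is a non-empty up-directed initial segment, and it is \emph{principal} if it has a largest element.

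\begin{fact}[see \cite{fraisse}]\label{union}
Every initial segment of a wqo is a finite union of ideals. A finite product of wqo sets is wqo, and its ideals are the products of ideals of the factors.
\end{fact}

\entry{$\Gamma^*$, $\varepsilon$, subword:}
We write $\Gamma^*$ for the set of finite words over $\Gamma$, including the empty word $\varepsilon$. A \emph{subword} of a word is obtained by deleting some of its letters, not necessarily consecutive. The first part of the next fact is due to Higman \cite{higman} and the second to Jullien, see \cite{KP}.

\begin{fact}\label{higman}
If $\Gamma$ is finite then $\Gamma^*$ is wqo under the subword order. Each of its ideals is a concatenation of finitely many sets of the form $\{\varepsilon,c\}$ with $c\in\Gamma$, or $\Delta^*$ with $\emptyset\neq\Delta\subseteq\Gamma$.
\end{fact}

\entry{Clone, clonoid, $\Cl(A,\B)$:}
A \emph{clone} on $A$ is a set of finitary operations on $A$ which contains the projections and is closed under composition. A \emph{clonoid} from $A$ to $\B$ is a set $D$ of functions $A^n\to B$, $n\geq1$, closed under minors, such that each $D^{[n]}$ is a subuniverse of $\B^{A^n}$. The $n$-ary part of the clonoid generated by a function is the subuniverse generated by its $n$-ary minors.

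\entry{Edge operation, edge term, cube term:}
For $k\geq2$, a \emph{$k$-edge operation} is an operation $t$ of arity $k+1$ such that
\[ t(y,y,x,x,\dots,x)=t(y,x,y,x,\dots,x)=x, \]
and $t(x,\dots,x,y,x,\dots,x)=x$ whenever the single $y$ is in a place $i\geq4$. A $2$-edge operation is a Mal'cev operation with its first two variables exchanged. An \emph{edge term} of $\B$ is a term inducing a $k$-edge operation for some $k$.

A \emph{cube term} of $\B$ is a term $t$ for which $\B$ satisfies finitely many identities $t(u_{i1},\dots,u_{iq})\approx x$, with all $u_{ij}\in\{x,y\}$, such that for each $j$ some $u_{ij}$ is $y$.

\begin{fact}[\cite{BIMMVW}]\label{cube}
An algebra has a cube term if and only if it has an edge term.
\end{fact}

\entry{Subfunctor, finitely generated functor:}
A \emph{subfunctor} of a functor $M$ with values in vector spaces is a choice of subspaces of the spaces $M(V)$ which is stable under all the maps $M(\varphi)$. In Corollary~\ref{functors}, $M$ is \emph{finitely generated} if it is a quotient of a finite direct sum of functors $V\mapsto\mathbb F[V^d]$. Here $\mathbb F[X]$ is the vector space with basis $X$. When $R=\mathbb F$, the functors in question are called \emph{generic representations}.

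\entry{Barrier, $\alpha$-bqo, bqo, $S_\omega(P)$, $\leq_{dom}$:}
A \emph{barrier} is an infinite set $\mathcal B$ of finite subsets of $\N$, none included in another, such that every infinite subset of $\bigcup\mathcal B$ has an initial segment in $\mathcal B$. Its \emph{type} is its order type for the lexicographic order. We write $u\lhd v$ if there is a finite set $w$ such that $u$ is a proper initial segment of $w$ and $v=w\setminus\{\min w\}$.

A quasi-ordered set $P$ is \emph{$\alpha$-bqo} if for every map $f$ from a barrier of type at most $\alpha$ into $P$ there are $u\lhd v$ with $f(u)\leq f(v)$. It is \emph{bqo} if this holds for all countable $\alpha$. Being $\omega$-bqo is the same as being wqo.

The set $S_\omega(P)$ consists of the strictly increasing sequences in $P$. It is quasi-ordered by \emph{domination}: $(x_i)\leq_{dom}(y_j)$ if every $x_i$ is below some $y_j$.

\begin{theorem}[Pouzet and Sauer {\cite[Section 2.4]{PS}}]\label{PS}
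Let $\alpha$ be a countably infinite ordinal. A poset $P$ is $\alpha\omega$-bqo if and only if $P$ is wqo and $S_\omega(P)$ is $\alpha$-bqo.
\end{theorem}

\end{document}
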